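\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,xspace,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ECP}{\textsc{ECP}\xspace}
\newcommand{\ECPa}{\textsc{ECP}/$\alpha$\xspace}
\newcommand{\collapse}{\ensuremath{\mathsf{coNP}\subseteq\mathsf{NP/poly}}\xspace}
\DeclareMathOperator{\ecp}{ecp}
\DeclareMathOperator{\pos}{pos}
\newcommand{\problembox}[3]{\begin{center}\fbox{\parbox{0.93\textwidth}{#1, parameterized by $k$\\[2pt]\emph{Input:} #2\\\emph{Task:} #3}}\end{center}}

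\title{Edge Clique Partition: Optimal Kernels,\\ and Incompressibility Beyond Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Edge Clique Partition} (\ECP) asks whether the edges of a graph can be split into at most $k$ cliques. The best known kernel for this problem, found in 2008, has $k^2$ vertices. We determine its kernelization complexity up to factors of $k^{\eps}$.

For every $\eps>0$ we give a kernel with $\Oh(k^{1+\eps})$ vertices and $\Oh(k^{2+\eps})$ edges. Both exponents are optimal unless \collapse. The kernel increases the parameter, and under the same assumption this is unavoidable: no kernel that keeps the parameter in $\Oh(k)$ has $\Oh(k^{2-\eps})$ vertices. Thus the optimal number of vertices is essentially linear if the parameter may grow, and essentially quadratic if it may not.

Finally, we consider partitions into $\alpha(G)+k$ cliques, where $\alpha(G)$ is the independence number. Fomin, Golovach, Sagunov, and Simonov proved that this problem is fixed-parameter tractable in $k$. We show that it has no polynomial kernel unless \collapse.
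\end{abstract}

\section{Introduction}

Partitioning the edges of a graph into few cliques is one of the oldest decomposition problems in combinatorics. It goes back at least to de Bruijn and Erd\H{o}s~\cite{dBE}, it contains the existence of finite projective planes as a special case, and it is \textsf{NP}-complete~\cite{Holyer}. Two parameterizations have been studied. The first is the number of cliques. The second, introduced by Fomin, Golovach, Sagunov, and Simonov~\cite{FGSS}, is the excess of this number over the lower bound $\alpha(G)$.

\problembox{\textsc{Edge Clique Partition} (\ECP)}{A graph $G$ and an integer $k\ge0$.}{Decide whether $E(G)$ can be partitioned into at most $k$ cliques.}

\problembox{\textsc{Edge Clique Partition Above Independent Set} (\ECPa)}{A graph $G$ with no isolated vertex and an integer $k\ge0$.}{Decide whether $E(G)$ can be partitioned into at most $\alpha(G)+k$ cliques.}

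Both problems are fixed-parameter tractable. We ask how far their instances can be shrunk in polynomial time. For the variant in which cliques may share edges, the answer is known: there is a kernel with $2^k$ vertices~\cite{Gramm}, and none of size $2^{o(k)}$ unless $\mathsf{P}=\mathsf{NP}$~\cite{CPP}. For \ECP, Mujuni and Rosamond~\cite{MR} found a kernel with $k^2$ vertices. To our knowledge it has not been improved, and no superlinear lower bound on the size of a kernel was known. For \ECPa, the algorithm of~\cite{FGSS} is as fast as the algorithm for \ECP that it calls, so one might expect the polynomial kernel to carry over as well. We settle the question for both problems.

\subsection{Our Results}

Our first theorem reduces the number of vertices from quadratic to almost linear.

\begin{restatable}{theorem}{thmkernel}\label{thm:kernel}
For every $\eps>0$, \ECP has a kernel with $\Oh(k^{1+\eps})$ vertices and $\Oh(k^{2+\eps})$ edges.
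\end{restatable}

The kernel of Mujuni and Rosamond can have $\Theta(k^3)$ edges. The main step in the proof is to find a description of this graph that has $\Oh(k^{2+\eps})$ bits and against which a solution can be checked in $\Oh(k^{2+\eps})$ time. Neither exponent in Theorem~\ref{thm:kernel} can be lowered.

\begin{restatable}{theorem}{thmbits}\label{thm:bits}
Let $\eps>0$. Unless \collapse, \ECP has no compression with $\Oh(k^{2-\eps})$ bits. In particular, it has no kernel with $\Oh(k^{1-\eps})$ vertices or with $\Oh(k^{2-\eps})$ edges.
\end{restatable}

The difficulty is that an instance with parameter $k$ must store about $k^2$ relevant bits. We store them in the intersection pattern of about $k$ cliques of size about $k$. Leaving such a clique out of a partition is very expensive. We therefore need a gadget that forces some large clique to be left out, allows any of them to be chosen, and itself uses only about $k$ cliques. We build it from the affine plane and analyze it by a rank argument.

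The kernel of Theorem~\ref{thm:kernel} raises the parameter to $\Oh(k^{2+\eps})$. The definition of a kernel permits this, and the next theorem shows that a polynomial increase is necessary.

\begin{restatable}{theorem}{thmstrict}\label{thm:strict}
Let $\eps>0$. Unless \collapse, no polynomial-time algorithm maps every instance $(G,k)$ of \ECP to an equivalent instance $(G',k')$ with $n'$ vertices such that $n'+k'\sqrt{n'}=\Oh(k^{2-\eps})$. In particular, no kernel with $k'=\Oh(k)$ has $\Oh(k^{2-\eps})$ vertices.
\end{restatable}

So the kernel of Mujuni and Rosamond is essentially optimal among those that do not increase the parameter, while Theorem~\ref{thm:kernel} beats it by almost a factor of $k$. For kernels with $k^{1+o(1)}$ vertices, the two theorems place the best exponent of the new parameter between $3/2$ and $2$. We do not determine it.

Above the independence number, the picture changes completely.

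\begin{restatable}{theorem}{thmalpha}\label{thm:alpha}
\ECPa has no polynomial compression unless \collapse. Moreover, it is $\mathsf{WK}[1]$-hard.
\end{restatable}

Problems that are $\mathsf{WK}[1]$-hard are conjectured not to have even polynomial Turing kernels~\cite{HKSWW}.

\subsection{Related Work}\label{sec:related}

Feldmann, Issac, and Rai~\cite{FIR} solve \ECP in $2^{\Oh(k^{3/2}\log k)}\cdot n^{\Oh(1)}$ time by treating a partition as a factorization of a Gram matrix. Fomin et al.~\cite{FGSS} obtain the same bound for \ECPa. Our results concern preprocessing only and do not improve these running times.

Kernels that do not increase the parameter were studied by Chen, Flum, and M\"uller~\cite{CFM} and by Fernau et al.~\cite{Fernau}, who rule out polynomial kernels of this kind for many problems. Theorems~\ref{thm:kernel} and~\ref{thm:strict} concern a problem for which both kinds of polynomial kernel exist, and they show that the optimal exponents differ.

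Our polynomial lower bounds use the framework of Dell and van Melkebeek~\cite{DvM} and the grid-shaped composition of Dell and Marx~\cite{DM}. The closest predecessor of Theorem~\ref{thm:strict} is the result of Kratsch, Philip, and Ray~\cite{KPR} that the $k^2$-point kernel for \textsc{Point Line Cover} is essentially optimal. We borrow their binary search protocol. A recent preprint~\cite{NPcoNP} weakens the assumption behind lower bounds by cross-composition to $\mathsf{NP}\ne\mathsf{coNP}$; we state our results under the classical assumption.

The last step of our kernel packs a formula with $M$ clauses into a graph with about $\sqrt M$ vertices. Kowalik and Soca\l a~\cite{KS} achieved such a packing for \textsc{List Edge Coloring}. Ours uses the sphere argument of Behrend~\cite{Behrend} to avoid unwanted triangles, as in~\cite{RS,DvM}.

\subsection{Organization of the Paper}

Section~\ref{sec:defs} fixes notation and collects the tools we need. Theorem~\ref{thm:kernel} is proved in Section~\ref{sec:kernel}, Theorems~\ref{thm:bits} and~\ref{thm:strict} in Section~\ref{sec:lower}, and Theorem~\ref{thm:alpha} in Section~\ref{sec:alpha}. These three sections are independent of each other.

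\section{Definitions and Preliminaries}\label{sec:defs}

\noindent\textbf{Graphs.}
Graphs are finite and simple, and $n$ denotes the number of vertices. An \emph{edge clique partition}, or simply a \emph{partition}, of $G$ is a family $\C$ of cliques, each with at least two vertices, such that every edge lies in exactly one of them. We call these cliques the \emph{members} of $\C$ and write $\ecp(G)$ for the minimum of $|\C|$. Given $\C$, we denote by $r_v$ the number of members containing the vertex $v$. A clique of $G$ is \emph{broken} if no member contains it. We write $[t]=\{1,\dots,t\}$.

\medskip\noindent\textbf{Parameterized Complexity.}
We follow~\cite{book}. A \emph{compression} maps an instance $(x,k)$ in polynomial time to an equivalent instance of some fixed language, of size bounded by a function of $k$. It is a \emph{kernel} if the output is an instance of the same problem. A \emph{polynomial parameter transformation} is a polynomial-time many-one reduction whose output parameter is polynomial in the input parameter.

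In an \emph{oracle protocol}, a polynomial-time player Alice holds the input and must decide it. She talks to Bob, who is computationally unbounded but does not see the input. The \emph{cost} is the number of bits that Alice sends. A compression with $b$ bits gives a protocol of cost $b$.

\begin{proposition}[Dell and van Melkebeek~\cite{DvM}]\label{prop:dvm}
Let $L$ be \textsf{NP}-hard and let $t(s)$ be positive and polynomially bounded. Suppose that there is an oracle protocol of cost $\Oh(t(s)\log t(s))$ that decides, for at most $t(s)$ strings of length at most $s$, whether one of them is in $L$. Then \collapse.
\end{proposition}

\begin{proposition}[Mujuni and Rosamond~\cite{MR}]\label{prop:mr}
In polynomial time, an instance $(G,k)$ of \ECP can be either solved or reduced to an equivalent instance $(G',k')$ with $k'\le k$ and $|V(G')|\le k'^2$.
\end{proposition}

For a partition with at most $k$ members, call a vertex $v$ \emph{heavy} if $r_v\ge2\sqrt k$.

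\begin{observation}\label{obs:count}
Every partition with at most $k$ members, $k\ge1$, has the following properties.
\begin{itemize}
\item[(i)] $\sum_v r_v(r_v-1)\le k^2$. Hence $\sum_v r_v^2\le 2k^2+n$ and $\sum_v r_v\le n+k\sqrt n$.
\item[(ii)] A vertex $v$ has at most $r_v$ neighbors in any member that does not contain $v$.
\item[(iii)] There are fewer than $\sqrt k$ heavy vertices, and their values $r_v$ sum to at most $2k$.
\end{itemize}
\end{observation}

\begin{proof}
Two members share at most one vertex. This gives (ii) and the first inequality in (i). The other two inequalities follow from $r^2\le 2r(r-1)+1$ and from Cauchy--Schwarz applied to the numbers $\max\{r_v-1,0\}$.

Any set $X$ of vertices meets at least $\sum_{v\in X}r_v-\binom{|X|}2$ members. For $\lceil\sqrt k\,\rceil$ heavy vertices this number would exceed $k$. So the set $X$ of all heavy vertices has size less than $\sqrt k$, and $\sum_{v\in X}r_v\le k+\binom{|X|}2\le2k$.
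\end{proof}

We also need a local form of the de Bruijn--Erd\H{o}s theorem. The proof is the usual one for Fisher's inequality.

\begin{lemma}\label{lem:fisher}
Let $K$ be a broken clique and let $\emptyset\ne Y\subsetneq K$. Then at least $|Y|+1$ members contain an edge of $K$ with an endpoint in $Y$. In particular, at least $|K|$ members contain an edge of $K$.
\end{lemma}

\begin{proof}
Pick $u\in K\setminus Y$ and consider the incidence vectors of the vertices in $Y\cup\{u\}$ with respect to the members in question. Any two of these vectors have inner product $1$. As $K$ is broken, the vector of each $y\in Y$ has at least two ones. The Gram matrix is therefore the all-ones matrix plus a nonnegative diagonal matrix with at most one zero on its diagonal. Such a matrix is positive definite, so the vectors are linearly independent.
\end{proof}

\section{A Kernel with Almost Linearly Many Vertices}\label{sec:kernel}

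The proof of Theorem~\ref{thm:kernel} has two parts. We first obtain a description of the instance that yields an equivalent formula of almost quadratic size. We then turn the formula back into a graph with few vertices.

\subsection{A Short Description of the Graph}

Fix $\delta>0$. Throughout this subsection, $n\le k^2$ and $k$ is larger than a constant depending on $\delta$. We begin by listing approximations to all large members of all solutions.

\begin{lemma}\label{lem:cand}
In polynomial time one can list a family $\mathcal F$ of cliques of $G$ with the following property. For every partition $\C$ with at most $k$ members, there are $\C'\subseteq\C$ and cliques $K_C\in\mathcal F$ for $C\in\C'$ such that every vertex of $K_C\setminus C$ is heavy, and at most $2k^{2+2\delta}$ edges of $G$ lie in no $K_C$.
\end{lemma}

\begin{proof}
Let $t=\lceil3/\delta\rceil$. For every nonempty set $X$ of at most $t$ vertices, let $N_X=\bigcap_{v\in X}N[v]$. Delete from $N_X$ the endpoints of a maximal matching of non-edges, and put the remaining clique in $\mathcal F$.

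Let $\C'$ consist of the members of size at least $2k^{1/2+\delta}$. Every other member has at most $2k^{1+2\delta}$ edges. Consider $C\in\C'$ of size $s$, and form $X$ by drawing $t$ vertices of $C$ independently and uniformly. By Observation~\ref{obs:count}(ii), a vertex $v\notin C$ with $r_v<sk^{-\delta}$ lies in $N_X$ with probability at most $k^{-3}$. Hence, for some $X$, we have $N_X=C\cup Y$, where $r_v\ge sk^{-\delta}\ge2\sqrt k$ for all $v\in Y$. By Observation~\ref{obs:count}(iii), $|Y|\le2k^{1+\delta}/s$.

Every non-edge of $N_X$ has an endpoint in $Y$. So the clique $K_C$ obtained from $N_X$ misses at most $|Y|$ vertices of $C$, and thus at most $s|Y|\le2k^{1+\delta}$ edges of $C$. Summing over all members gives the bound.
\end{proof}

We cannot tell which cliques of $\mathcal F$ belong to a solution, so we choose among them greedily. The price of a vertex rises each time it is used. This yields property~(iii) below, which makes fast verification possible.

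\begin{lemma}\label{lem:desc}
There is a polynomial-time algorithm that either correctly reports $\ecp(G)>k$, or outputs cliques $K_1,\dots,K_p$ of $G$ and a set $R\subseteq E(G)$ such that
\begin{itemize}
\item[(i)] every edge of $G$ lies in $R$ or in some $K_i$,
\item[(ii)] $|R|+pk+\sum_i|K_i|=\Oh(k^{2+2\delta})$,
\item[(iii)] $\sum_i\sum_{v\in K_i}r_v=\Oh(k^{2+2\delta})$ for every partition with at most $k$ members.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda=\lceil2\sqrt k\,\rceil$ and $T=9k^{2+\delta}$. We choose cliques one at a time. If $v$ lies in $p_v$ of the cliques chosen so far, its current \emph{price} is $\pi_v=\min\{p_v+1,\lambda\}$. The \emph{cost} of a clique $K$ is $k+\sum_{v\in K}\pi_v$. Let $\Psi$ be the total cost paid so far, and let $U$ be the number of edges not yet covered.

While $U>4k^{2+2\delta}$ and $\Psi\le k^{2+2\delta}$, we choose, among the cliques of $\mathcal F$ with cost at most $T$, one that covers the most new edges per unit of cost. We reject if there is no clique of cost at most $T$, or if $U>4k^{2+2\delta}$ when the loop ends. Otherwise $R$ is the set of uncovered edges. Each step adds at least $k$ to $\Psi$, so the algorithm runs in polynomial time. At the end $\Psi\le10k^{2+2\delta}$, which gives (i) and (ii).

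\begin{claim}
If $\ecp(G)\le k$, the algorithm does not reject.
\end{claim}

\begin{claimproof}
Fix a partition with at most $k$ members and the cliques $K_C$ of Lemma~\ref{lem:cand}. Consider the start of a step. The amount paid for $v$ so far is $\sum_{j\le p_v}\min\{j,\lambda\}\ge(\pi_v-1)^2/2$. Hence $\|\pi\|_2\le\sqrt{2\Psi}+k$. The heavy vertices have total price at most $\lambda\sqrt k\le3k$. By Observation~\ref{obs:count}(i) and Cauchy--Schwarz, the cliques $K_C$ have total cost at most
\[
4k^2+\sum_v r_v\pi_v\le4k^2+\sqrt3\,k\bigl(\sqrt{2\Psi}+k\bigr)\le T .
\]
Together they cover at least $U/2$ new edges. So the chosen clique, of cost $c$ say, covers at least $cU/(2T)$ new edges. It follows that $U\le k^4e^{-\Psi/(2T)}$ at all times. If $\Psi>k^{2+2\delta}$, then $U\le k^4e^{-k^\delta/18}<1$.
\end{claimproof}

It remains to prove (iii). The heavy vertices contribute at most $2k$ per clique, and so at most $2\Psi$ in total. Let $v$ be a vertex that is not heavy, so that $r_v\le\lambda$. For $j\ge r_v$, the $j$-th chosen clique containing $v$ paid at least $r_v$ for it. Thus $v$ contributes at most $r_v^2$ plus the amount paid for $v$. The sum in (iii) is therefore at most $3\Psi+3k^2$.
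\end{proof}

\subsection{From Formulas to Small Graphs}

We use the following classical routing result. It follows by induction on $D$ from K\H{o}nig's edge coloring theorem.

\begin{proposition}[Bene\v{s}~\cite{Benes}]\label{prop:benes}
Every permutation of $[\mu]^D$ is a product of $2D-1$ permutations, each of which changes only one coordinate. These permutations can be found in time polynomial in $\mu^D$.
\end{proposition}

\begin{lemma}\label{lem:fold}
For every fixed integer $d\ge1$, there is a polynomial-time reduction from \textsc{3-SAT} with $M$ clauses to \ECP on graphs with $\Oh(M^{1/2+18/d})$ vertices and $\Oh(M)$ edges.
\end{lemma}

\begin{proof}
Assume that each clause has exactly three literals, possibly repeated. Let $\mu$ be the least multiple of $3$ with $\mu^{2d}\ge3M$. Call the elements of $[\mu]^{2d}$ \emph{positions}, and call two positions \emph{aligned} if they differ in at most one coordinate.

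\medskip\noindent\textbf{Routing the formula.}
Place the $3M$ occurrences of variables at distinct positions, so that the three occurrences in each clause are pairwise aligned. Let $\pi$ be the permutation that sends each occurrence to the cyclically next occurrence of the same variable, and fixes the unused positions. Proposition~\ref{prop:benes} gives, for every occurrence $o$, a route $o=o_0,o_1,\dots,o_{4d-1}=\pi(o)$ in which consecutive positions are aligned. For fixed $j$, the positions $o_j$ are distinct for distinct $o$.

For $0\le j<4d-1$, place at $o_j$ a new variable $\xi_{o,j}$ and the clause $\neg \xi_{o,j}\vee \xi_{o,j+1}$, where $\xi_{o,4d-1}$ stands for $\xi_{\pi(o),0}$. In the original clauses, replace the variable at occurrence $o$ by $\xi_{o,0}$, and place each such clause at its first occurrence. The implications form one directed cycle for each original variable, so satisfiability is preserved. In the new formula, each variable occurs at most three times, the variables of a clause are distinct and aligned with it, and each position holds $\Oh(1)$ variables and clauses.

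\medskip\noindent\textbf{A graph of bounded degree.}
For each variable take a wheel with rim $v_0\dots v_{11}$. Its occurrence number $i\in\{0,1,2\}$ is given the rim edge $v_{4i}v_{4i+1}$ if it is positive, and $v_{4i+1}v_{4i+2}$ if it is negative. For each clause, merge the first endpoints of the rim edges of its literals into one vertex, the \emph{joint} of the clause. Then add a new vertex adjacent to the joint and to the second endpoints of these edges. Call the resulting graph $F$.

No two joints are adjacent. Hence the triangles of $F$ are those of the wheels, and one for each literal of each clause. In particular, $F$ is $K_4$-free, so $\ecp(F)=|E(F)|-2\nu$, where $\nu$ is the maximum number of edge-disjoint triangles.

A wheel contains at most six edge-disjoint triangles, with equality only for the two alternating choices. These leave free the rim edges of all positive occurrences, or of all negative ones. The triangles of a clause share an edge, and each can be used only if the rim edge of its literal is free. So the formula is satisfiable if and only if $\nu$ equals six times the number of variables plus the number of clauses. This determines the parameter of the output instance.

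Give each joint and each added vertex the position of its clause, and every other vertex the position of its variable. Then $F$ has $\Oh(M)$ edges and maximum degree $12$, adjacent vertices are aligned, and each position holds $\Oh(1)$ vertices.

\medskip\noindent\textbf{Folding the graph.}
Write $\pos(v)=(x(v),y(v))\in[\mu]^d\times[\mu]^d$. Greedily assign colors $\chi(v)\in[\Oh(1)]$ so that two distinct vertices get different colors if they have the same position or are at distance at most $3$. The \emph{type} of $v$ consists of $\chi(v)$ and the set
\[
\bigl\{\bigl(\chi(w),\ \pos(w)-\pos(v),\ \|y(w)\|_2^2\bigr) : w\in N_F(v)\bigr\}.
\]
Each triple has $\Oh(\mu^3)$ possible values, so there are $\Oh(\mu^{36})$ types. The \emph{name} of $v$ consists of its type and the integer vector $x(v)+\chi(v)y(v)$. Let $F'$ be obtained from $F$ by merging all vertices with equal names. It has $\Oh(\mu^{d+36})=\Oh(M^{1/2+18/d})$ vertices and no loops. For a vector $P\in\mathbb Z^{2d}$, we write $P=(P_x,P_y)$.

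\begin{claim}
Distinct edges of $F$ have distinct images, and every triangle of $F'$ is the image of a triangle of $F$.
\end{claim}

\begin{claimproof}
Suppose that $uv$ and $u'v'$ are edges, $u$ and $u'$ have the same name, and so do $v$ and $v'$. Since $u$ and $u'$ have the same type, $u'v'$ is a translate of $uv$ by some vector $P$. The names give $P_x+\chi(u)P_y=0=P_x+\chi(v)P_y$. Hence $P=0$, and so $u=u'$ and $v=v'$.

Now consider a triangle of $F'$, with colors $\chi_1,\chi_2,\chi_3$. Let its edges come from $a_1a_2$, $b_2b_3$, and $c_1c_3$, where vertices with the same subscript have the same name. Since $a_1$ has the type of $c_1$, it has a neighbor $a_3$ of color $\chi_3$. Since $a_2$ has the type of $b_2$, it too has a neighbor of color $\chi_3$. These two neighbors are at distance at most $3$, so they coincide, and $a_1a_2a_3$ is a triangle of $F$.

The types also show that $b_2b_3$ is a translate of $a_2a_3$ by a vector $P$, that $c_1c_3$ is a translate of $a_1a_3$ by a vector $Q$, and that $y(a_3)$, $y(b_3)$, $y(c_3)$ have equal norms. The names give
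\[
P_x+\chi_2P_y=0,\qquad Q_x+\chi_1Q_y=0,\qquad (P-Q)_x+\chi_3(P-Q)_y=0 .
\]
Hence $(\chi_3-\chi_2)P_y=(\chi_3-\chi_1)Q_y$. If $P_y\ne0$, then $y(a_3)$, $y(b_3)=y(a_3)+P_y$, and $y(c_3)=y(a_3)+Q_y$ are three distinct collinear points on a sphere, which is impossible. So $P=Q=0$, and the three edges are those of $a_1a_2a_3$.
\end{claimproof}

The four triangles of a $K_4$ in $F'$ would lift to a $K_4$ in $F$, so $F'$ is $K_4$-free too. By the claim, $\ecp(F')=\ecp(F)$, and we output $F'$.
\end{proof}

The two parts are connected by an efficient form of the Cook--Levin theorem.

\begin{proposition}[Gurevich and Shelah~\cite{GS}, Schnorr~\cite{Schnorr}]\label{prop:cook}
If a nondeterministic random access machine accepts a language in time $N\log^{\Oh(1)}N$ on inputs of length $N$, then the language has a polynomial-time reduction to \textsc{3-SAT} that produces $N\log^{\Oh(1)}N$ clauses.
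\end{proposition}

We can now prove the first theorem, which we restate.

\thmkernel*

\begin{proof}
Fix a small $\delta>0$. By Proposition~\ref{prop:mr} we may assume $n\le k^2$. We may also assume that $k$ is large, since otherwise the instance has constant size. Apply Lemma~\ref{lem:desc}, and output a trivial no-instance if it rejects.

Consider the following nondeterministic algorithm, whose input consists of $n$, $k$, $|E(G)|$, the cliques $K_i$, and $R$. It guesses a set $I_v\subseteq[k]$ for every vertex $v$. With $C_j=\{v: j\in I_v\}$, it checks that
\begin{itemize}
\item[(a)] no pair of indices is contained in two of the sets $I_v$,
\item[(b)] $\sum_j\binom{|C_j|}2=|E(G)|$,
\item[(c)] for every $uv\in R$, a guessed index lies in $I_u\cap I_v$,
\item[(d)] $\sum_j\binom{|C_j\cap K_i|}2=\binom{|K_i|}2$ for every $i$.
\end{itemize}
If (a) holds, every pair of vertices lies in at most one $C_j$. Then (c) and (d) say that every edge lies in some $C_j$, and (b) says that no other pair does. So the checks succeed exactly when the sets $C_j$ of size at least two form a partition of $G$ and the guesses in (c) are right.

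Suppose that the sets $I_v$ describe a partition, with $|I_v|=r_v$. Checks (a) and (b) take $\Oh(k^2+\sum_vr_v^2)=\Oh(k^2)$ operations, using a $k\times k$ table. Check (c) takes two binary searches per edge of $R$. Check (d) takes $\Oh(k+|K_i|+\sum_{v\in K_i}r_v)$ operations for each $i$. By Lemma~\ref{lem:desc}, the total time is $k^{2+2\delta}\log^{\Oh(1)}k$. We let the algorithm reject when it exceeds this bound. It then accepts if and only if $\ecp(G)\le k$.

Pad its input to length $\Theta(k^{2+2\delta}\log k)$. Proposition~\ref{prop:cook} gives an equivalent formula with $\Oh(k^{2+3\delta})$ clauses. For small $\delta$ and large $d$, Lemma~\ref{lem:fold} gives the required instance. Its parameter is at most its number of edges.
\end{proof}

\section{Lower Bounds for Clique Partition}\label{sec:lower}

Theorems~\ref{thm:bits} and~\ref{thm:strict} rest on a reduction from \textsc{Multicolored Biclique}. In this problem we are given a bipartite graph $\Gamma$ in which each side is divided into $h$ classes. We must choose one vertex from each class so that the chosen vertices induce a complete bipartite graph. The problem is \textsf{NP}-complete~\cite{DM}.

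\subsection{Reduction from Multicolored Biclique}

What matters in the next lemma is that $k$ is linear in the number of vertices of $\Gamma$, however many edges $\Gamma$ has.

\begin{lemma}\label{lem:biclique}
An instance of \textsc{Multicolored Biclique} with $N$ vertices and $h$ classes per side can be transformed in polynomial time into an equivalent instance $(G,k)$ of \ECP with $k=\Oh(h^3N)$.
\end{lemma}

\begin{proof}
Let $a$ be the least integer with $a^2>(2h+1)N$, and let $q$ be a prime with $4a\le q\le8a$. Fix disjoint sets $A,S\subseteq\F_q$, each of size $a$. Add isolated vertices to $\Gamma$ so that each class has exactly $aq$ vertices, and identify each class with $A\times\F_q$. All degrees in $\Gamma$ remain at most $N$.

\medskip\noindent\textbf{Construction.}
Each of the $2h$ classes gets its own \emph{gadget}, with the following vertices:
\begin{itemize}
\item the $q^2$ \emph{points} of $\F_q^2$,
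\item the $aq$ \emph{lines} of $\F_q^2$ with slope in $S$,
\item a \emph{hub} $u_\sigma$ for every $\sigma\in A$, and one \emph{selector} $u_*$.
\end{itemize}
For a point $y$, let $D_y$ consist of $y$ and the $a$ lines through $y$. For $\sigma\in A$, let $V_\sigma=\{\sigma\}\times\F_q$. For a vertex $i=(\sigma,\beta)$ of the class, let $u(i)=u_\sigma$, and define its \emph{port}
\[
P_i=\{(x,\sigma x+\beta): x\in\F_q\setminus A\}.
\]
Every vertex $i$ of $\Gamma$ also gets a set $Z_i$ of $2a^2$ further vertices. For each edge $ij$ of $\Gamma$, the sets $Z_i$ and $Z_j$ share one vertex $w_{ij}$. The remaining vertices of $Z_i$, at least $2a^2-N$ of them, are \emph{private}. The \emph{core} of $i$ is $C_i=\{u(i)\}\cup P_i\cup Z_i$.

The edges of $G$ are as follows.
\begin{itemize}
\item In each gadget, all sets $D_y$, $V_\sigma\cup\{u_\sigma\}$, and $V_\sigma\cup\{u_*\}$ are cliques.
\item In each gadget, the hubs and the selector are adjacent to all lines.
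\item Every core is a clique.
\item Every hub on the left side is joined to every hub on the right side by a \emph{cross edge}.
\end{itemize}
We set
\[
k_0=2h(q^2+a+aq)+h^2a^2,\qquad k=k_0+6ha^2-2h^2=\Oh(h^3N).
\]

We record three facts. First, two cores share at most one vertex, and cores from different gadgets on the same side are disjoint. Second, the $q$ points of a line are pairwise nonadjacent, because its slope is neither vertical nor in $A$. Third, a line passes through exactly one point of each $V_\sigma$ and through at most one point of each port. In particular, exactly $a(q-a)$ lines meet a given port. Note also that an unbroken core is itself a member, since it contains a private vertex.

\medskip\noindent\textbf{From a biclique to a partition.}
In a gadget whose chosen vertex is $i=(\tau,\beta)$, take the following cliques.
\begin{itemize}
\item For every point $y$, take $D_y$. Extend it by $u_\sigma$ if $y\in V_\sigma$ with $\sigma\ne\tau$, by $u_*$ if $y\in V_\tau$, and by $u_\tau$ if $y\in P_i$.
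\item Take $V_\tau\cup\{u_\tau\}$, and $V_\sigma\cup\{u_*\}$ for every $\sigma\ne\tau$.
\item Take $C_i\setminus\{u_\tau\}$ and all the other cores of the gadget.
\item Take the $2a^2$ edges from $u_\tau$ to $Z_i$, and the $a^2$ edges from $u_\tau$ to the lines that miss $P_i$.
\end{itemize}
Together with the cross edges, these cliques form a partition with $k_0+6ha^2$ members. For each of the $h^2$ edges $ij$ of the biclique, the three edges on $\{u(i),u(j),w_{ij}\}$ are separate members. Merging them into a triangle saves two members, which leaves $k$.

\medskip\noindent\textbf{From a partition to a biclique.}
Let $\C$ be a partition with at most $k$ members. The key point is that a gadget is expensive unless one of its cores is broken.

\begin{claim}\label{cl:rank}
If $b$ cores of a gadget are broken, then at least $q^2+\max\{0,\,aq-ba(q-a)\}$ members contain a line of this gadget.
\end{claim}

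\begin{claimproof}
Let $\C_L$ be the family of these members. No member of $\C_L$ contains two points, so every line lies in at least $q$ members. Let $X$ be the set of lines that lie in more than $q$ members.

Let $B$ be the incidence matrix between the points and lines of the gadget (rows) and $\C_L$ (columns). Let $B_0$ be the analogous matrix whose columns are the sets $D_y$. The matrices $BB^{\mathsf T}$ and $B_0B_0^{\mathsf T}$ agree off the diagonal. The diagonal of $B_0B_0^{\mathsf T}$ is $1$ at points and $q$ at lines. Hence $BB^{\mathsf T}=B_0B_0^{\mathsf T}+E$, where $E$ is a nonnegative diagonal matrix that is positive on $X$.

The column space of a sum of positive semidefinite matrices contains the column space of each summand. So the column space of $B$ contains the indicator vectors of all sets $D_y$ and the unit vectors of all lines in $X$. These vectors are linearly independent, since $D_y$ is the only one involving $y$. Thus $|\C_L|\ge q^2+|X|$.

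Let $\ell\notin X$ be a line. Every member containing $\ell$ contains a point of $\ell$. The member containing $\ell u_*$ therefore contains a point $y\in\ell$ adjacent to $u_*$, so $y\in V_\sigma$ for some $\sigma$. Likewise, the member containing $\ell u_\sigma$ contains a point $y'\in\ell$. These two members differ, as $u_*$ and $u_\sigma$ are nonadjacent, so $y'\ne y$. Then $y'\notin V_\sigma$, and the edge $u_\sigma y'$ lies in a core whose port contains $y'$. That core is broken, because this edge lies in a member together with $\ell$.

So every line outside $X$ meets the port of a broken core, and $|X|\ge aq-ba(q-a)$.
\end{claimproof}

Fix one edge inside each set $V_\sigma$ of each gadget. Consider the following families of members:
\begin{itemize}
\item[(1)] for each gadget, the members containing one of its lines,
\item[(2)] the $2ha$ members containing the fixed edges,
\item[(3)] the $h^2a^2$ members containing a cross edge.
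\end{itemize}
A member of type~(2) lies inside $V_\sigma\cup\{u_\sigma,u_*\}$. A member of type~(3) contains exactly one cross edge and no line. So these families are pairwise disjoint and have the stated sizes. No member of type~(1) or~(2) meets a set $Z_i$.

\begin{claim}\label{cl:one}
Exactly one core is broken in each gadget.
\end{claim}

\begin{claimproof}
A member containing a private vertex of $C_i$ lies inside $C_i$. So it belongs to none of the families above, and it contains no private vertex of another core. Every core has at least one such member. By Lemma~\ref{lem:fisher}, a broken core has at least $2a^2-N+1$ of them. With Claim~\ref{cl:rank}, this gives $|\C|\ge k_0+\sum_g f(b_g)$, where $b_g$ is the number of broken cores in gadget $g$ and
\[
f(b)=b(2a^2-N)+\max\{0,\,aq-ba(q-a)\}.
\]
We have $f(1)=3a^2-N$, and $f(b)\ge4a^2-2N\ge f(1)$ for $b\ne1$. If some $b_g$ differs from $1$, then $|\C|\ge k_0+6ha^2+a^2-(2h+1)N>k$, a contradiction.
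\end{claimproof}

From each class, choose the vertex whose core is broken. For every vertex $i$ of $\Gamma$, let $\mathcal K_i$ be the family of members containing an edge of $C_i$ with an endpoint in $Z_i$. It has one element if $i$ is not chosen, and at least $2a^2+1$ elements otherwise, by Lemma~\ref{lem:fisher}. By Claim~\ref{cl:rank}, the sizes of the families (1)--(3) and of all the $\mathcal K_i$ add up to at least $k_0+6ha^2$.

Suppose that a member $K$ is counted more than once in this sum. Then $K\in\mathcal K_i$ and $K\not\subseteq C_i$ for some $i$. So $K$ contains a shared vertex $w_{ij}$, and $K\subseteq C_i\cup C_j$. Moreover, $K$ contains edges of both cores, so both are broken.

Take any $x\in K\cap C_i$ and $x'\in K\cap C_j$ other than $w_{ij}$. The edge $xx'$ is either a cross edge or lies in a third core. Such a core would be broken as well. It would also meet $C_i$ and $C_j$, so it would lie in the gadget of one of them, contrary to Claim~\ref{cl:one}. Hence $xx'$ is a cross edge. This shows that $K=\{u(i),u(j),w_{ij}\}$, and this member is counted three times.

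If $e$ edges of $\Gamma$ join chosen vertices, we obtain $k\ge|\C|\ge k_0+6ha^2-2e$. Thus $e\ge h^2$, and the chosen vertices induce a biclique.
\end{proof}

\subsection{Bounds on Bits and on Vertices}

\begin{lemma}\label{lem:protocol}
Let $\eps>0$. Unless \collapse, \ECP has no oracle protocol of cost $\Oh(k^{2-\eps})$.
\end{lemma}

\begin{proof}
Let $\tau=s^{\lceil10/\eps\rceil}$. Take $\tau^2$ instances $\Gamma_{ij}$, $i,j\in[\tau]$, of \textsc{Multicolored Biclique}, each of length at most $s$. We may assume that each has exactly $s$ classes per side and $s$ vertices per class. To arrange this, first add classes consisting of one vertex adjacent to the whole opposite side, and then add isolated vertices.

Take $\tau$ copies of the left vertex set and $\tau$ copies of the right vertex set, keeping the class of every vertex. Put the edges of $\Gamma_{ij}$ between left copy $i$ and right copy $j$. Add a new right class $\{a_1,\dots,a_\tau\}$ and a new left class $\{b_1,\dots,b_\tau\}$. Make $a_i$ adjacent to all of left copy $i$, make $b_j$ adjacent to all of right copy $j$, and add all edges $a_ib_j$. A solution that uses $a_i$ and $b_j$ is otherwise confined to $\Gamma_{ij}$. So the new instance is positive if and only if some $\Gamma_{ij}$ is.

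Lemma~\ref{lem:biclique} turns it into an instance of \ECP with $k=\Oh(\tau s^5)$. A protocol of cost $\Oh(k^{2-\eps})=\Oh(\tau^2)$ would now imply \collapse, by Proposition~\ref{prop:dvm}.
\end{proof}

\thmbits*

\begin{proof}
The first statement follows from Lemma~\ref{lem:protocol}. For the second, we may assume that the parameter of the kernel is at most its number of edges. A graph with $n$ vertices can be written with $\Oh(n^2)$ bits. A graph with $m$ edges can be written with $\Oh(m\log m)$ bits after its isolated vertices are deleted.
\end{proof}

For the bound on the number of vertices, we let Bob search through all yes-instances, as in~\cite{KPR}.

\thmstrict*

\begin{proof}
Suppose that such an algorithm exists. Alice runs it and sends $n'$ and $k'$ to Bob. A graph on the vertex set $[n']$ that has a partition with at most $k'$ members is determined by the incidences between vertices and members. By Observation~\ref{obs:count}(i), there are at most $I=n'+k'\sqrt{n'}$ incidences. So there are at most $(n'k'+1)^{I}$ such graphs.

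Bob sorts these graphs lexicographically and performs a binary search for $G'$. In each round he sends the median of the remaining graphs, and Alice replies whether $G'$ is smaller, equal, or larger. After $\Oh(I\log k)$ rounds, either $G'$ has been found or no graph remains. This is a protocol of cost $\Oh(k^{2-\eps}\log k)$, so Lemma~\ref{lem:protocol} applies.

If $k'=\Oh(k)$ and $n'=\Oh(k^{2-\eps})$, then $I=\Oh(k^{2-\eps/2})$. This proves the last statement.
\end{proof}

\section{Clique Partition above Independent Set}\label{sec:alpha}

We prove Theorem~\ref{thm:alpha} by a reduction from \textsc{Set Cover}.

\begin{proposition}[\cite{DLS,HKSWW}]\label{prop:setcover}
\textsc{Set Cover}, parameterized by the size of the universe, has no polynomial compression unless \collapse. It is $\mathsf{WK}[1]$-complete under polynomial parameter transformations.
\end{proposition}

The idea is that breaking one simplicial clique can force us to break one of several others. A short chain of such steps can then reach any of exponentially many places in the graph. A single chain could be cut at constant cost. We therefore run $p^3$ chains in parallel and let them share the simplicial cliques, so that each step costs only $p^2$.

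\thmalpha*

\begin{proof}
Consider an instance of \textsc{Set Cover} with universe $U$, family $\mathcal F$, and budget $\kappa$. We may assume that $2\le\kappa\le|U|$. After removing duplicates and then repeating sets, we may also assume that $|\mathcal F|=2^d$ with $1\le d\le|U|$. By Proposition~\ref{prop:setcover}, it suffices to construct in polynomial time an equivalent instance $(G,k)$ of \ECPa with $k=|U|^{\Oh(1)}$.

\medskip\noindent\textbf{A tree of choices.}
Define a graph $H$ of \emph{labels}, arranged in levels. Level $0$ has a single label. For $1\le j\le d$, level $j$ consists of the triples $(i,j,b)$ with $i\in[\kappa]$ and $b\in\{0,1\}$. Level $d+1$ is $U\times[\kappa-1]$, and level $d+2$ has a single label. The edges of $H$ are all pairs of labels in consecutive levels.

We build a rooted tree in which a node at depth $j$ has a label from level $j$, and the children of every node are divided into \emph{groups}.
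\begin{itemize}
\item The root has $\kappa$ groups of two children. The $i$-th group starts \emph{branch} $i$, in which every node at depth less than $d$ has one group of two children. In branch $i$, the two nodes of a group at depth $j$ are labeled $(i,j,0)$ and $(i,j,1)$.
\item The $2^d$ nodes at depth $d$ in each branch represent the sets of $\mathcal F$. The node of a set $F$ has one group for each $e\in U\setminus F$. This group consists of $\kappa-1$ children, labeled $(e,1),\dots,(e,\kappa-1)$.
\item Every node at depth $d+1$ has one group, consisting of a single leaf.
\end{itemize}
A \emph{selection} is obtained by selecting the root and then, recursively, one node from each group of children of each selected node. It has at most $\sigma=\kappa(d+2|U|)$ nodes besides the root. A selection is \emph{valid} if its parent--child pairs have pairwise distinct pairs of labels.

A selection picks one set in each branch, and it is valid exactly when no label $(e,c)$ is used twice. This can be arranged if and only if each element is missed by at most $\kappa-1$ of the picked sets. So a valid selection exists if and only if $\kappa$ sets cover $U$.

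Say that a group \emph{touches} its own nodes and their parent. Nodes and groups form a tree under this relation. Since siblings have distinct labels, we have the following property.
\begin{itemize}
\item[$(*)$] For every node $\mu$, the nodes touched by the groups that touch $\mu$ have pairwise distinct labels.
\end{itemize}

\noindent\textbf{Construction.}
Let $p$ be the least prime larger than both $\sigma$ and $|V(H)|$. Give the labels distinct directions of the form $(1,t,t^2)$ in $\F_p^3$. Any three of these directions are linearly independent. For a label or a node $\nu$ and for $x\in\F_p^3$, let $\nu[x]$ be the line through $x$ in the direction of the label. The graph $G$ is built as follows.
\begin{itemize}
\item Each of these lines is a vertex, called a \emph{hub}. There are $p^2$ hubs per label. For every edge $\lambda\lambda'$ of $H$ and every $x$, the hubs $\lambda[x]$ and $\lambda'[x]$ are joined by an edge, called a \emph{link}. There are $p^3|E(H)|$ links.
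\item For every group $g$ and every $x\in\F_p^3$ there is a vertex $(g,x)$, called an \emph{agent}.
\item For every node $\nu$ other than the root, and every hub $\ell$ with the label of $\nu$, there is a new vertex $z_{\nu,\ell}$. The following set, called a \emph{block}, is a clique:
\[
S_{\nu,\ell}=\{z_{\nu,\ell},\,\ell\}\cup\{(g,x): g\text{ touches }\nu,\ x\in\ell\}.
\]
\item If $g$ touches the root $\rho$, then $(g,x)$ is adjacent to $\rho[x]$.
\item Every hub and every agent gets a pendant neighbor.
\end{itemize}
We set $k=p^3|E(H)|+p^2\sigma$.

An edge between an agent and a hub is a \emph{spoke}. The spokes at $(g,x)$ lead precisely to the hubs $\nu[x]$ for which $g$ touches $\nu$. Those leading to $\rho[x]$ are \emph{root spokes}. The vertices $z_{\nu,\ell}$ and the pendant vertices form an independent set, while the blocks and the pendant edges cover $V(G)$. Hence $\alpha(G)$ equals the number of blocks plus the number of pendant edges.

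\begin{claim}\label{cl:cliques}
Two blocks share at most one vertex. Every clique with at least two vertices is a pendant edge, a root spoke, a subset of a block, or a link together with at most one agent.
\end{claim}

\begin{claimproof}
Suppose that distinct blocks $S_{\nu,\ell}$ and $S_{\nu',\ell'}$ share an agent $(g,x)$. Then $\nu\ne\nu'$, and $g$ is the only group touching both nodes. By $(*)$ their labels differ, so $\ell$ and $\ell'$ are distinct lines meeting only in $x$. Thus this agent is the only common vertex. Blocks that share no agent share at most a hub.

Next, let $(g,x)$ and $(g',x')$ be distinct agents of a block $S_{\mu,\ell}$. Their only common neighbor among the hubs is $\ell$. For $g\ne g'$ this follows from $(*)$, and for $g=g'$ it holds because $\ell$ is the only line through $x$ and $x'$. The hubs induce a bipartite graph, so a clique contains at most two of them. If it contains two, it has at most one agent. If it contains one hub and several agents, then any two of these agents lie in a block together with the hub, and this is always the same block.

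It remains to show that every triangle of agents lies in a block. Suppose first that its groups are not all equal. As the touching relation is a tree, a unique node $\mu$ is touched by all of them. Two edges of the triangle then lie in blocks of $\mu$, and these blocks coincide because they share an agent. Suppose now that the three groups are equal. The three differences between the points are parallel to directions of labels and sum to zero. So they all have the same direction, and by $(*)$ the three edges lie in one block.
\end{claimproof}

\noindent\textbf{From a selection to a partition.}
Take a valid selection. We use all pendant edges and all blocks of unselected nodes. Each block $S_{\nu,\ell}$ of a selected node is replaced by the two cliques $S_{\nu,\ell}\setminus\{\ell\}$ and $\{z_{\nu,\ell},\ell\}$, which leaves its spokes uncovered. For every selected node $\nu$ with parent $\mu$ and group $g$, and for every $x$, we use the triangle $\{(g,x),\mu[x],\nu[x]\}$. These triangles cover exactly the uncovered spokes, including the root spokes. By validity they contain distinct links. The remaining links are taken as single edges. This partition has at most $\alpha(G)+p^2\sigma+p^3|E(H)|=\alpha(G)+k$ members.

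\medskip\noindent\textbf{From a partition to a selection.}
Let $\C$ be a partition with at most $\alpha(G)+k$ members. For a block $S$, let $n_S\ge1$ be the number of members contained in $S$. Call a spoke \emph{linked} if its member contains a link, and let $n_0$ be the number of unlinked root spokes. By Claim~\ref{cl:cliques},
\[
n_0+\sum_S(n_S-1)\le p^2\sigma<p^3 .
\]

Call a block \emph{open} if it has a linked spoke. We show that an open block $S$, with hub $\ell$, has at most $n_S-1$ unlinked spokes. All edges of $S$ other than the linked spokes are covered by members inside $S$. If $S\setminus\{\ell\}$ is broken, then Lemma~\ref{lem:fisher} gives $n_S\ge|S|-1$, and $S$ has only $|S|-2$ spokes. Otherwise $S\setminus\{\ell\}$ is a member, because $S$ is open, and every unlinked spoke of $S$ is a further member.

So fewer than $p^3$ unlinked spokes are root spokes or lie in open blocks. Choose $x\in\F_p^3$ such that none of them is incident to an agent of the form $(g,x)$.

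We build a selection from the root down. We maintain that, for each selected node $\mu$ and each group $g$ of its children, the spoke from $(g,x)$ to $\mu[x]$ is linked. This holds at the root by the choice of $x$. The member containing such a spoke is $\{(g,x),\mu[x],\nu[x]\}$ for some $\nu\in g$, and we select $\nu$. The block $S_{\nu,\nu[x]}$ is then open, so the choice of $x$ gives the invariant at $\nu$.

Distinct parent--child pairs of this selection come from distinct members. They therefore use distinct links at $x$, and so distinct pairs of labels. The selection is valid, which completes the proof.
\end{proof}

\end{document}
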